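\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\dif{\mathop{}\!\mathrm d}
\def\R{\mathbb R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Finite-gap solutions and global rigidity\\
for the constant astigmatism equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solutions of the constant astigmatism equation $z_{yy}+(1/z)_{xx}+2=0$ are
expressed, without quadrature, through the sine-Gordon wave function. This gives
theta-functional solutions of every genus, periodic ones included; those
generated from the Lipschitz seed have genus one. We also prove that the von
Lilienthal solutions are the only single-valued ones arising from a sine-Gordon
solution defined in the whole plane, and that the equation has no positive
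solution in the half-plane $y>0$.
\end{abstract}

\section{Introduction}

This paper deals with exact solutions of the \emph{constant astigmatism
equation (CAE)}
\begin{equation}\label{CAE}
z_{yy}+\Bigl(\frac1z\Bigr)_{xx}+2=0 .
\end{equation}
Its positive solutions describe surfaces whose principal radii of curvature
differ by one \cite{BM}, as well as \emph{orthogonal equiareal patterns}
$z\dif x^2+\dif y^2/z$ on the unit sphere \cite{HM1}.

The focal surfaces of such a surface are pseudospherical, which links
\eqref{CAE} to the \emph{sine-Gordon equation}
\begin{equation}\label{SG}
\omega_{\xi\eta}=\sin\omega .
\end{equation}
A solution of \eqref{SG}, called the \emph{seed}, and its B\"acklund transform
determine $x,y,z$ as functions of $\xi,\eta$. In the method of Hlav\'a\v c and
Marvan \cite{HM1}, which goes back to Bianchi, $x$ and $z$ are found by
differentiation, whereas $y$ needs an integration.

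We are aware of the following explicit solutions of the CAE:
\begin{itemize}
\item the von Lilienthal solutions $z=C^2-y^2$ and $z=1/(C^2-x^2)$, and the wider
Lipschitz class \cite{BM,HM2};
\item the Manganaro--Pavlov family \cite{MP}, which is not related to \eqref{SG};
\item solutions produced by reciprocal transformations \cite{HM3};
\item multisoliton solutions, whose seed is $\omega=0$ \cite{Hl1};
\item Hlav\'a\v c's periodic solutions \cite{Hl2}, whose seed is a travelling
wave, the sine-Gordon counterpart of a Lipschitz solution.
\end{itemize}
The last item is our starting point. The solutions plotted in \cite{Hl2} include
complicated multivalued ones, and inverting the map $(\xi,\eta)\mapsto(x,y)$ is
posed there as an open problem.

Our first aim is to remove the restriction on the seed. Proposition~\ref{P1}
eliminates the integration for $y$, whatever the seed is. Proposition~\ref{P2}
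then gives explicit solutions of every genus $n\ge1$, of which
\cite[Prop.~2]{Hl2} is the case $n=1$. Proposition~\ref{P3} shows that periodic
solutions occur in every genus.

Our second aim is to decide when the parametric formulas define a function
$z(x,y)$. Proposition~\ref{P4} answers this for all smooth seeds on $\R^2$, with
no condition at infinity: it happens only for the von Lilienthal solutions. The
same estimate shows that every positive classical solution of the Cauchy problem
for \eqref{CAE}, with data on the line $y=0$, breaks down in finite time
(Proposition~\ref{P5}).

The finite-gap solutions of \eqref{SG} are classical, and so are their reality
and regularity \cite{KK,Ch,BBEIM,GN}; for the corresponding pseudospherical
surfaces see \cite{Bo}. We derive the form of them that we need. Differentiation
in the spectral parameter is the idea behind Sym's formula \cite{Sym}, and
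expansions in this parameter were used in \cite{HM4} to generate nonlocal
potentials of the CAE. Propositions~\ref{P4} and~\ref{P5} are in the spirit of
Hilbert's theorem on pseudospherical surfaces. Riccati equations like
\eqref{Ric} below were used by Chuaqui and Gevirtz \cite{CG} to obtain global
results on mappings with constant principal strains.

\section{Construction of seed solutions}

Let $\omega$ be a smooth real solution of \eqref{SG} on $\R^2$ and let
$\lambda\ne0$ be real. In terms of $u=\frac12(\omega^{(\lambda)}+\omega)$ and
$v=\frac12(\omega^{(\lambda)}-\omega)$, the \emph{B\"acklund transformation}
reads
\begin{equation}\label{BT}
v_\xi=\lambda\sin u,\qquad u_\eta=\lambda^{-1}\sin v .
\end{equation}
The \emph{associated potentials} $x,y$ and $g>0$ of \cite{HM1,Hl1} are defined by
\begin{equation}\label{pot}
\begin{aligned}
\dif x&=g\,(\lambda\sin u\dif\xi+\lambda^{-1}\sin v\dif\eta),\\
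\dif y&=g^{-1}(\lambda\sin u\dif\xi-\lambda^{-1}\sin v\dif\eta),\\
\dif\ln g&=\lambda\cos u\dif\xi+\lambda^{-1}\cos v\dif\eta ,
\end{aligned}
\end{equation}
and one puts $z=g^{-2}$. The Jacobian $x_\xi y_\eta-x_\eta y_\xi$ equals
$-2\sin u\sin v$.

Let us recall why this solves the CAE. Put
$D_\pm=g\,\partial_x\pm g^{-1}\partial_y$. Every positive $C^2$ function
$z=g^{-2}$ of $x,y$ satisfies
\begin{equation}\label{Ric}
D_\mp D_\pm\ln g+(D_\pm\ln g)^2=\tfrac12\bigl(z_{yy}+(1/z)_{xx}\bigr).
\end{equation}
Where the Jacobian is nonzero, \eqref{pot} gives
$\partial_\xi=\lambda\sin u\,D_+$ and $\partial_\eta=\lambda^{-1}\sin v\,D_-$.
Hence $D_+\ln g=\cot u$ and $D_-u=1$, so the left-hand side of \eqref{Ric}
is $-1$.

Equation \eqref{SG} is the compatibility condition of the linear system
\begin{equation}\label{Lax}
\Psi_\xi=\frac12\begin{pmatrix}i\omega_\xi&-\lambda\\
-\lambda&-i\omega_\xi\end{pmatrix}\Psi,\qquad
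\Psi_\eta=-\frac1{2\lambda}\begin{pmatrix}0&e^{i\omega}\\
e^{-i\omega}&0\end{pmatrix}\Psi .
\end{equation}
Let $\Psi(\xi,\eta,\lambda)$ be the matrix solution equal to the identity at
$\xi=\eta=0$. It is holomorphic in $\lambda\in\mathbb C\setminus\{0\}$ and has
determinant one. For real $\lambda$ and $c\in\mathbb C$, the column
$\Psi\,(c,\bar c)^{\top}$ has the form $(\psi_c,\bar\psi_c)^{\top}$, and
$\psi=\psi_c$ satisfies
\begin{equation}\label{psi}
\psi_\xi=\frac{i\omega_\xi}2\,\psi-\frac\lambda2\,\bar\psi,\qquad
\psi_\eta=-\frac{e^{i\omega}}{2\lambda}\,\bar\psi,\qquad \psi(0,0)=c .
\end{equation}

\begin{proposition}\label{P1}
Let $c\neq0$, $\psi=\psi_c$ and $\varphi=\psi_{i/\bar c}$. Then
$\omega^{(\lambda)}=4\arg\psi-\omega$ is a B\"acklund transform of $\omega$, and
\begin{equation}\label{xyz}
x=\re\frac\varphi\psi,\qquad
y=2\lambda\im\Bigl(\bar\psi\,\frac{\partial\psi}{\partial\lambda}\Bigr),\qquad
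g=|\psi|^{-2}
\end{equation}
are associated potentials. Thus $z=|\psi|^4$ solves the CAE wherever $x,y$ are
local coordinates. Up to translations of $x$ and $y$, all solutions of
\eqref{BT} and \eqref{pot} are obtained in this way.
\end{proposition}

\begin{proof}
Since $\det\Psi=1$, we have $\im(\bar\psi\varphi)=1$. In particular, $\psi$ has
no zeros. With $u=2\arg\psi$ and $v=u-\omega$, system \eqref{psi} becomes
\[
(\ln\psi)_\xi=\frac{i\omega_\xi}2-\frac\lambda2e^{-iu},\qquad
(\ln\psi)_\eta=-\frac1{2\lambda}e^{-iv}.
\]
The imaginary parts give \eqref{BT}, and the real parts give the equation for
$g$. Next, $\varphi\bar\psi-\bar\varphi\psi=2i$ implies
\[
(\varphi/\psi)_\xi=i\lambda g\,e^{-iu},\qquad
(\varphi/\psi)_\eta=i\lambda^{-1}g\,e^{-iv},
\]
whose real parts give the equation for $x$. The function
$\psi'=\partial\psi/\partial\lambda$ satisfies the differential equations
\eqref{psi} with the additional terms $-\bar\psi/2$ and
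$e^{i\omega}\bar\psi/(2\lambda^2)$. Only these terms contribute to the
derivatives of $\im(\bar\psi\psi')$, so
\[
\im(\bar\psi\psi')_\xi=\tfrac12|\psi|^2\sin u,\qquad
\im(\bar\psi\psi')_\eta=-\tfrac1{2\lambda^2}|\psi|^2\sin v .
\]
This is the equation for $y$. Finally, $u$ and $g$ are determined by their values
at the origin, and $c$ prescribes these arbitrarily.
\end{proof}

We now construct seeds for which $\psi_c$ is explicit, using polynomial data in
the manner of \cite[Ch.~IIIa]{Mu}. Fix $n\ge1$. Let $F(E)$ be a monic complex
polynomial of degree $n$, and let $\bar F$ have the conjugate coefficients. Let
$S(E)$ be a real polynomial of degree less than $n$. We assume that
\begin{equation}\label{R}
R(E)=E\bigl(F(E)\bar F(E)-E\,S(E)^2\bigr)
\end{equation}
has simple roots. Then $F(0)\ne0$, and we fix $k=\pm|F(0)|$.

The curve $\Gamma\colon w^2=R(E)$ has genus $n$ and carries the involutions
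$\sigma(E,w)=(E,-w)$ and $\tau(E,w)=(\bar E,\bar w)$. Near the branch points
$P_\infty$ and $P_0$, over $E=\infty$ and $E=0$, we choose $\kappa=\sqrt E$ so
that $w\sim\kappa^{2n+1}$ and $w\sim-k\kappa$, respectively. Consider the
function
\[
m=\frac{w+iES}{F}=\frac{E\bar F}{w-iES}.
\]
Its finite poles form a divisor $\mathcal D$ of degree $n$, which lies on the
points $(E,iES(E))$ with $F(E)=0$. This divisor contains no pair $P+\sigma P$,
so it is non-special. Since $m(P)\overline{m(\tau P)}=E$, the divisor of $m$ is
$\tau\mathcal D+P_0-\mathcal D-P_\infty$.

Choose a canonical basis of cycles $\mathfrak a_j,\mathfrak b_j$ and normalize
the holomorphic differentials to have $\mathfrak a$-periods $2\pi i\delta_{jl}$.
Let $\mathsf B$ be their matrix of $\mathfrak b$-periods, $\mathcal A$ the Abel
map based at $P_\infty$, and
$\theta(W)=\sum_{N\in\mathbb Z^n}
\exp(\frac12\langle\mathsf BN,N\rangle+\langle N,W\rangle)$.
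Let $\Omega_1,\Omega_2$ be the Abelian integrals of the second kind with zero
$\mathfrak a$-periods and a single pole, fixed by
\[
\Omega_1=-\frac\kappa2+O(\kappa^{-1})\ \text{at }P_\infty,\qquad
\Omega_2=-\frac1{2\kappa}+O(1)\ \text{at }P_0,\qquad \Omega_2(P_\infty)=0 .
\]
Denote their vectors of $\mathfrak b$-periods by $V_1,V_2$. Choose $d$ so that
$\theta(\mathcal A(P)+d)$ has the zero divisor $\mathcal D$, and put
\begin{equation}\label{BA}
A(\xi,\eta,P)=e^{\xi\Omega_1(P)+\eta\Omega_2(P)}\,
\frac{\theta(\mathcal A(P)+W)\,\theta(d)}{\theta(\mathcal A(P)+d)\,\theta(W)},
\qquad W=d+\xi V_1+\eta V_2 .
\end{equation}
We use the standard uniqueness property of this \emph{Baker--Akhiezer function}
\cite{Kr,BBEIM}. Suppose that $\theta(W)\ne0$ and that $f$ is meromorphic on
$\Gamma\setminus\{P_0,P_\infty\}$ with poles bounded by $\mathcal D$. If
$fe^{\kappa\xi/2}$ is holomorphic at $P_\infty$ and $fe^{\eta/(2\kappa)}$ is
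holomorphic at $P_0$, then $f$ is a multiple of $A$.

Let $a(\xi,\eta)$ denote the value of $Ae^{\eta/(2\kappa)}$ at $P_0$.

\begin{proposition}\label{P2}
The formula $e^{i\omega}=-F(0)a/(k\bar a)$ defines a real analytic solution
$\omega$ of \eqref{SG} on $\R^2$. Let $\lambda\neq0$ be real with
$R(\lambda^2)F(\lambda^2)\ne0$, and let $P_\pm=(\lambda^2,\pm w)\in\Gamma$. Then,
wherever $\theta(W)\neq0$,
\begin{equation}\label{psic}
\psi_c=c_+A(P_+)+c_-A(P_-),\qquad
c_\pm=\frac c2\pm
\frac{\lambda F(\lambda^2)\,\bar c-i\lambda^2S(\lambda^2)\,c}{2w}.
\end{equation}
Consequently, \eqref{xyz}, \eqref{BA} and \eqref{psic} give a solution of the CAE
in closed form.
\end{proposition}

\begin{proof}
At the origin $A=a=1$. We first take real $(\xi,\eta)$ near the origin, so that
$\theta(W)$ and $a$ are nonzero. Put $B(P)=m(P)\overline{A(\tau P)}$. The finite
poles of $B$ are bounded by $\mathcal D$, and
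\begin{align*}
A&=e^{-\kappa\xi/2}\bigl(1+O(\kappa^{-1})\bigr), &
B&=e^{-\kappa\xi/2}\bigl(\kappa+O(1)\bigr) &&\text{at }P_\infty,\\
A&=e^{-\eta/(2\kappa)}\bigl(a+O(\kappa)\bigr), &
B&=e^{-\eta/(2\kappa)}\bigl(b\kappa+O(\kappa^2)\bigr) &&\text{at }P_0,
\end{align*}
where $b=-k\bar a/F(0)$. Thus $e^{i\omega}=a/b$ has modulus one.

The uniqueness property passes from $A$ to $B$: a function with the poles and
expansions of $B$, but with arbitrary leading coefficients, is a multiple of $B$.
Comparing the expansions, we obtain
\[
A_\xi+\frac B2=\frac{a_\xi}aA,\quad
B_\xi+\frac{EA}2=\frac{b_\xi}bB,\quad
A_\eta+\frac{aB}{2bE}=0,\quad
B_\eta+\frac{bA}{2a}=0 .
\]
Indeed, the left-hand sides are multiples of $A,B,A,B$, respectively. The factor
is read off at $P_\infty$ in the third case and at $P_0$ in the others.

The Wronskian $\Delta=A(P)B(\sigma P)-A(\sigma P)B(P)$ therefore satisfies
$\Delta_\xi=\Delta\,(ab)_\xi/(ab)$. At $P_\infty$ we have
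$\Delta=-2\kappa+O(1)$, so $(ab)_\xi=0$ and
$a_\xi/a=-b_\xi/b=i\omega_\xi/2$. Hence the columns of
\[
M=\begin{pmatrix}A(P_+)&A(P_-)\\ B(P_+)/\lambda&B(P_-)/\lambda\end{pmatrix}
\]
solve \eqref{Lax}, also for complex $\lambda$. At the origin $B=m$ and
$\det M=-2w/(\lambda F)\ne0$. So $\omega$ solves \eqref{SG}, and
\begin{equation}\label{PsiM}
\Psi=M(\xi,\eta)\,M(0,0)^{-1}.
\end{equation}
Solving $M(0,0)(c_+,c_-)^{\top}=(c,\bar c)^{\top}$ gives \eqref{psic}.

It remains to extend this to the whole plane. The function $a(\xi,0)$ is
meromorphic in $\xi$ and not identically zero, so $a/\bar a$ is analytic and
unimodular on the real $\xi$-axis. The same holds on the $\eta$-axis. Thus
$\omega$ continues analytically along both axes. By Picard iteration, the Goursat
problem for \eqref{SG} with these data has a unique solution on $\R^2$, and it is
real analytic. The corresponding $\Psi$ is real analytic too, so the formulas
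persist by analytic continuation.
\end{proof}

The Abelian integrals in \eqref{BA} do not depend on $\xi,\eta$. The finitely
many excluded values of $\lambda$ are covered by passing to the limit. Since
$\omega^{(\lambda)}$ is known for every $\lambda$, all these solutions can serve
as input for the superposition formula of \cite{Hl1}, see \cite[Prop.~1]{Hl2}.

\begin{remark}
Seeds of different genera are different. Indeed, $\rho=B/A$ satisfies
$\rho_\xi=\frac12(\rho^2-\kappa^2)-i\omega_\xi\rho$, which determines the
expansion $\rho=\kappa+O(1)$ at $P_\infty$ recursively. So $\omega$ determines
the algebraic function $m=\rho(0,0)$ of $E$, whose Riemann surface is $\Gamma$.
A constant $\omega$ would give $m=\kappa$, of genus zero. Hence $\omega$ is not
constant, and \eqref{BT} shows that neither $\sin u$ nor $\sin v$ vanishes
identically. By analyticity, the Jacobian is nonzero on a dense open set.
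\end{remark}

\begin{remark}
For $n=1$ the uniqueness property gives $A_\xi-kA_\eta=-wA/(2E)$. Expanding at
$P_0$, we get $a_\xi=ka_\eta$, whence $\omega_\xi=k\omega_\eta$. Here
$F=E-ke^{i\omega(0,0)}$ and $S=\omega_\xi(0,0)$, so that
\[
R=E\,(E^2-2klE+k^2),\qquad l=\cos\omega+\frac{\omega_\xi^2}{2k}.
\]
These are exactly the travelling waves of \cite{Hl2} with $l\ne\pm1$, and $k,l$
have the same meaning as there.
\end{remark}

Let us turn to periodicity. For every $n$, the triples $(F,S,\lambda)$ with
$R(\lambda^2)<0$ form a nonempty open set, as one sees by taking $S$ large.

\begin{proposition}\label{P3}
For every $n\ge1$, this set has a dense subset on which the solution \eqref{xyz}
is periodic in the $y$-direction, for every $c\neq0$. More precisely, there are
$T>0$ and $Y\ne0$ such that the shift $\xi\mapsto\xi+T$ takes $(x,y,z)$ to
$(x,y+Y,z)$.
\end{proposition}

\begin{proof}
By uniqueness, $A$ does not depend on the basis of cycles. As $\tau$ reverses the
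intersection form, the $\tau$-invariant cycles form a primitive isotropic lattice
of rank $n$. We take a basis of this lattice for the $\mathfrak a_j$. Then
$\tau\mathfrak b_j+\mathfrak b_j$ is a combination of $\mathfrak a$-cycles and
$\tau^*\dif\Omega_1=\overline{\dif\Omega_1}$. Therefore $V_1\in i\R^n$.

Write $\dif\Omega_1=Q(E)\dif E/w$, where $\deg Q=n$, and let $E_j$ be one of the
$2n$ nonzero roots of $R$. The derivative of $\dif\Omega_1$ in $E_j$, at fixed
$E$, is a normalized differential whose only possible pole is a double pole over
$E_j$. By the bilinear relations (this is Rauch's variational formula \cite{Ra}),
$\partial V_1/\partial E_j$ is a nonzero multiple of
$Q(E_j)\,\mathsf C\,(1,E_j,\dots,E_j^{n-1})^{\top}$. Here $\mathsf C$ is the
invertible matrix that normalizes the differentials $E^{r}\dif E/w$, $0\le r<n$.
At least $n$ of the numbers $Q(E_j)$ are nonzero, so these vectors span
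$\mathbb C^n$. Hence $R\mapsto V_1\in i\R^n$ is a submersion on real polynomials.

If $F$ and $\bar F$ are coprime, which is a dense condition, then
$(F,S)\mapsto R$ is a submersion as well, because the Sylvester determinant of
$F,\bar F$ is nonzero. After a small perturbation of $(F,S)$ we may thus assume
that $TV_1\in2\pi i\,\mathbb Z^n$ for some $T>0$.

Now $\mu=e^{T\Omega_1}$ is single-valued and nonconstant, and
$A(\xi+T,\eta,P)=\mu(P)A(\xi,\eta,P)$. Moreover,
$\mu(\sigma P)=1/\mu(P)$ and $\mu(\tau P)=\overline{\mu(P)}$. When
$R(\lambda^2)<0$ we have $\tau P_+=\sigma P_+$, so $|\mu(P_+)|=1$. Perturb
$\lambda$ so that $\mu(P_+)$ is a root of unity, while
$\mu'=\dif\mu(P_+)/\dif\lambda$ and $F(\lambda^2)$ are nonzero. Replacing $T$ by
a multiple, we get $\mu(P_\pm)=1$.

By \eqref{psic}, $\psi$ and $\varphi$ are $T$-periodic. So are $x$, $z$ and, by
\eqref{psi} and \eqref{pot}, the differential $\dif y$. Since $y(0,0)=0$, the
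increment of $y$ is
\[
Y=y(T,0)=2\lambda\im\bigl(\bar c\,\mu'(c_+-c_-)\bigr)
=\frac{2\lambda^2\mu'}{w}
\Bigl(\im\bigl(F(\lambda^2)\bar c^{\,2}\bigr)-\lambda S(\lambda^2)|c|^2\Bigr),
\]
where we used that both $\mu'$ and $w$ are imaginary. The last factor is nonzero,
because $R(\lambda^2)<0$ means $|F(\lambda^2)|<|\lambda S(\lambda^2)|$.
\end{proof}

\section{Single-valued solutions}

From now on the seed is arbitrary again. We study the system
\begin{equation}\label{uv}
v_\xi=\sin u,\qquad u_\eta=\sin v,\qquad 0<u,v<\pi ,
\end{equation}
for $C^1$ functions $u,v$. It is invariant under the substitutions
\begin{equation}\label{sym}
(u,\xi)\leftrightarrow(v,\eta),\qquad
(u,\eta)\mapsto(\pi-u,-\eta),\qquad
(v,\xi)\mapsto(\pi-v,-\xi).
\end{equation}
Evidently, $\int\sin v\dif\eta\le\pi$ along vertical lines and
$\int\sin u\dif\xi\le\pi$ along horizontal lines. The system does not control
$u_\xi$ directly. Nevertheless, a universal estimate holds.

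\begin{lemma}\label{L}
Let $u,v$ satisfy \eqref{uv} for $\xi\ge\xi_0$, $\eta\le\eta_0$. Let
$\xi_1\ge\xi_0+\frac12$ and $\xi_2=\xi_1+\delta$, where $0<\delta\le\frac12$.
Then $u(\xi_1,\eta)\to0$ as $\eta\to-\infty$, and
\begin{equation}\label{Holder}
\int_{-\infty}^{\eta_0}\!\int_{\xi_1}^{\xi_2}\sin u\dif\xi\dif\eta
\le40\sqrt\delta,\qquad
|u(\xi_2,\eta)-u(\xi_1,\eta)|\le40\sqrt\delta\quad(\eta\le\eta_0).
\end{equation}
\end{lemma}

\begin{proof}
Put
$p(\eta)=v(\xi_2,\eta)-v(\xi_1,\eta)=\int_{\xi_1}^{\xi_2}\sin u\dif\xi$, so that
$0<p\le\delta$. Let $G$ be the set of $\eta\le\eta_0$ with
$v(\xi_1,\eta)+v(\xi_2,\eta)\le\pi$, and let $q=\int_Gp\dif\eta$. Since
$0<v_\xi\le1$, for $\eta\in G$ and $\xi\in[\xi_2,\xi_2+\frac12]$ we have
\[
p\le v\le\frac\pi2+\frac34<\pi-\frac12,\qquad\text{hence}\qquad
\sin v\ge\frac p2 .
\]
In particular, $q\le2\pi$.

Suppose that $q>0$. Choose $\eta_1<\eta_2$ cutting $G$ into three parts, over
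each of which $p$ has the integral $q/3$. The middle part
$G'=G\cap[\eta_1,\eta_2]$ has measure at least $q/(3\delta)$. Let
$\xi\in[\xi_2,\xi_2+\frac12]$ and $\eta\in G'$. Integrating $u_\eta=\sin v$ over
the two outer parts gives $q/6\le u(\xi,\eta)\le\pi-q/6$. Therefore
$v_\xi=\sin u\ge q/10$ at all these points. It follows that on $G'$ we have
$q/20\le v(\xi_2+\frac12,\eta)\le\pi-\frac12$, and so
\[
\pi\ge\int_{G'}\sin v(\xi_2+\tfrac12,\eta)\dif\eta
\ge\frac q{3\delta}\cdot\frac q{40}.
\]
Thus $q\le20\sqrt\delta$. The complement of $G$ is treated in the same way after
the third substitution in \eqref{sym}, that is, on the interval
$[\xi_1-\frac12,\xi_1]$. This proves the first inequality in \eqref{Holder}.

As $|\sin v(\xi_2,\eta)-\sin v(\xi_1,\eta)|\le p(\eta)$, the limit
\[
u_-(\xi)=\lim_{\eta\to-\infty}u(\xi,\eta)
=u(\xi,\eta_0)-\int_{-\infty}^{\eta_0}\sin v\dif\eta
\]
is continuous for $\xi\ge\xi_0+\frac12$. The integrable function $p$ tends to
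$\int_{\xi_1}^{\xi_2}\sin u_-\dif\xi$ as $\eta\to-\infty$, so this integral
vanishes. Since $0\le u_-<\pi$, we get $u_-=0$. Hence
$u=\int_{-\infty}^\eta\sin v\dif\eta$, and the second inequality follows from the
first.
\end{proof}

The lemma allows us to find all global solutions.

\begin{lemma}\label{L2}
Every solution of \eqref{uv} on $\R^2$ has one of the forms
\begin{equation}\label{kink}
u=v=2\arctan e^{\xi+\eta+K},\qquad
\pi-u=v=2\arctan e^{\xi-\eta+K},
\end{equation}
where $K$ is a constant.
\end{lemma}

\begin{proof}
Write $I=\int_{-\infty}^\xi\dif\xi$ and $J=\int_{-\infty}^\eta\dif\eta$. By
Lemma~\ref{L} and \eqref{sym}, $u$ increases from $0$ to $\pi$ along each
vertical line, and $v$ does so along each horizontal line. In particular,
\begin{equation}\label{int}
u=J\sin v,\qquad v=I\sin u .
\end{equation}
The bounds \eqref{Holder} hold with $\eta_0=\infty$, and also with $(u,\xi)$ and
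$(v,\eta)$ interchanged. Define a continuous function $h$ by
$v(h(\eta),\eta)=\pi/2$.

\emph{Step 1. For each $\varepsilon\in(0,1)$ there is $L(\varepsilon)$ such that
$\sin u<\varepsilon$ and $\sin v<\varepsilon$ whenever
$|\xi-h(\eta)|>L(\varepsilon)$.}

Put $\delta=(\varepsilon/80)^2$. For fixed $\eta$, the set $\Lambda$ of those
$\xi$ for which $\sin v\ge\varepsilon$ is an interval containing $h(\eta)$. By
the interchanged bounds, $\sin v\ge\varepsilon/2$ on
$\Lambda\times[\eta,\eta+\delta]$, and the integral of $\sin v$ over this set is
at most $\varepsilon/2$. So the length of $\Lambda$ is at most $1/\delta$, which
proves the claim for $v$. If $\sin u(\xi,\eta)\ge\varepsilon$, then
$v_\xi\ge\varepsilon/2$ on $[\xi-\delta,\xi+\delta]\times\{\eta\}$. This gives
$\sin v(\xi,\eta)\ge\delta\varepsilon/4$, so the claim for $u$ follows from that
for $v$.

\emph{Step 2. Possibly after the second substitution in \eqref{sym}, $u$ and $v$
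tend to zero uniformly as $s=\xi+\eta\to-\infty$.}

Let $L=L(\frac12)$. On the connected sets $\xi<h(\eta)-L$ and $\xi>h(\eta)+L$,
the function $\cos u$ has constant signs, say $\nu_-$ and $\nu_+$. Consider the
step function equal to $\nu_-$ for $\xi<h(\eta)$ and to $\nu_+$ for
$\xi>h(\eta)$. Because $1-|\cos u|\le\sin u$, its $L^1$ distance from $\cos u$ on
any horizontal line is at most $4L+\pi$. Integrating the identity
$(\cos v)_\xi=(\cos u)_\eta=-\sin u\sin v$ over $\R\times[0,\eta]$, we find
\[
-2\eta=\int_\R\bigl(\cos u(\xi,\eta)-\cos u(\xi,0)\bigr)\dif\xi
=(\nu_--\nu_+)\bigl(h(\eta)-h(0)\bigr)+O(1),
\]
uniformly in $\eta$. Hence $\nu_-=-\nu_+$. The second substitution in \eqref{sym}
reverses both signs, so we may assume that $\nu_-=1$. Then $h(\eta)+\eta$ is
bounded. For large negative $s$ we therefore have $u,v<\pi/2$, and Step~1
applies.

\emph{Step 3. For each $\gamma\in(\frac13,1)$ there is $C$ such that
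$u,v\le Ce^{\gamma s}$ on $\R^2$.}

Write $\gamma=1-2\varepsilon$ and $t=\xi-\eta$. By Step 2 there is $s_0$ such
that, for $s\le s_0$,
\[
(u+v)_s+(v-u)_t=\sin u+\sin v\ge(1-\varepsilon)(u+v).
\]
Put $N(s)=\int_\R(u+v)e^{-\varepsilon|t-t_0|}\dif t\le4\pi/\varepsilon$. Multiply
the identity above by the weight and integrate by parts over a strip in $s$; the
boundary terms at $t=\pm\infty$ vanish since $u,v$ are bounded. We see that $N$
is $C^1$ and that $N'\ge\gamma N$ for $s\le s_0$. Thus $N(s)\le Ce^{\gamma s}$,
with $C$ independent of $t_0$.

By \eqref{int}, $u\le JIu$ and $v\le IJv$. At the point $(s,t_0)$ these are
integrals over the quadrant $|t'-t_0|\le s-s'$. Since $\gamma>\varepsilon$,
\[
u+v\le\int_{-\infty}^se^{\varepsilon(s-s')}N(s')\dif s'\le C'e^{\gamma s}.
\]

\emph{Step 4. Comparison with the linearized system.}

Let $\mathcal K$ be the Banach space of continuous functions on $\R^2$ with
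finite norm $\|f\|=\sup e^{-2s}|f|$. The operators $I,J$ have norm $\frac12$ on
$\mathcal K$. By Step~3 with $\gamma=\frac23$, the nonnegative functions
$u-\sin u$ and $v-\sin v$ belong to $\mathcal K$. Successive approximations
therefore give nonnegative $\hat u,\hat v\in\mathcal K$ such that
\[
\hat u=J(\hat v+v-\sin v),\qquad \hat v=I(\hat u+u-\sin u).
\]
By \eqref{int}, the positive functions $U=u+\hat u$ and $V=v+\hat v$ satisfy
$U=JV$ and $V=IU$. Consequently $\partial_\xi^jV=J^jV>0$ for all $j$.

Bernstein's theorem \cite[Ch.~IV]{Wi} says that a function whose derivatives of
all orders $j\ge0$ are nonnegative on a left half-line has there the form
$\int_{[0,\infty)}e^{r\xi}\dif\nu(r)$ with a positive measure $\nu$. We apply it
to $V(\cdot,\eta)$. By Step~3, $V=O(e^{\gamma\xi})$ as $\xi\to-\infty$ for every
$\gamma<1$, so $\nu$ has no mass in $[0,1)$. Hence $U=V_\xi\ge V$. In the same
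way $V=U_\eta\ge U$. Thus $U=V=V_\xi=V_\eta$, which means that $U=V=2e^{s+K}$.

Finally, $f=2\arctan e^{s+K}$ satisfies $f=I\sin f=J\sin f$ and
$f-V\in\mathcal K$. So $u-f$ and $v-f$ belong to $\mathcal K$, and \eqref{int}
gives
\[
\|u-f\|\le\tfrac12\|v-f\|\le\tfrac14\|u-f\| .
\]
Therefore $u=v=f$. Undoing the substitution of Step 2 gives the second form in
\eqref{kink}.
\end{proof}

\begin{proposition}\label{P4}
Let $\omega$ be any smooth solution of \eqref{SG} on $\R^2$, let
$\omega^{(\lambda)}$ be any of its B\"acklund transforms, and let $x,y,g$ be
associated potentials, with $z=g^{-2}$. The following conditions are equivalent.
\begin{enumerate}
\item[\rm(a)] $z=Z(x,y)$ for a positive $C^1$ function $Z$ defined near the image
of the map $(\xi,\eta)\mapsto(x,y)$.
\item[\rm(b)] The Jacobian of this map has no zeros.
\item[\rm(c)] Up to translations of $x,y$, this map is a diffeomorphism onto a
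strip $|x|<C$ and $z=1/(C^2-x^2)$, or onto a strip $|y|<C$ and $z=C^2-y^2$.
\end{enumerate}
If they hold, then one of $\omega,\omega^{(\lambda)}$ is constant and the other
is a one-soliton solution.
\end{proposition}

\begin{proof}
Under (a), the chain rule and \eqref{pot} give
$\cos u=-\frac12\sin u\,D_+\ln Z$ and $\cos v=-\frac12\sin v\,D_-\ln Z$. So
$\sin u$ and $\sin v$ have no zeros, which is (b).

Assume (b). Taking $\lambda\xi$ and $\eta/\lambda$ as new variables, we reduce to
$\lambda=1$. The substitutions $(u,\xi)\mapsto(u\pm\pi,-\xi)$ and
$(v,\eta)\mapsto(v\pm\pi,-\eta)$ preserve \eqref{BT} and \eqref{pot}, so we may
also assume that $0<u,v<\pi$. Now Lemma~\ref{L2} applies. In the two cases
\eqref{kink}, integration of \eqref{pot} gives, up to translations,
\begin{align*}
x&=C\tanh(\xi+\eta+K), & y&=(\xi-\eta)/C, & g&=C/\cosh(\xi+\eta+K),\\
x&=(\xi+\eta)/C, & y&=C\tanh(\xi-\eta+K), & g&=\cosh(\xi-\eta+K)/C .
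\end{align*}
This is (c). In the first case $u-v$ is constant, and in the second case $u+v$
is, which proves the last assertion. Clearly, (c) implies (a).
\end{proof}

\begin{remark}
Thus no choice of parameters removes the singularities of the solutions in
\cite{Hl1,Hl2}, or of those in Proposition~\ref{P2}, unless the solution is von
Lilienthal's. In all other cases the inversion asked for in \cite{Hl2} is
globally impossible. We do not give a formula for the local inverse.
\end{remark}

The next statement concerns arbitrary solutions of the CAE, with no seed given.

\begin{proposition}\label{P5}
Equation \eqref{CAE} has no positive $C^2$ solution in a half-plane bounded by a
line parallel to a coordinate axis. In particular, it has no positive solution on
$\R^2$.
\end{proposition}

\begin{proof}
By translations, reflections and the symmetry $(x,y,z)\mapsto(y,x,1/z)$, it
suffices to consider a solution in $H=\{y>0\}$. Put $g=z^{-1/2}$, and define
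$u,v\in(0,\pi)$ by $\cot u=D_+\ln g$ and $\cot v=D_-\ln g$. By \eqref{Ric},
$D_-u=D_+v=1$. Since $[D_+,D_-]=\cot u\,D_+-\cot v\,D_-$, the $C^1$ vector fields
\[
X_+=\sin u\,D_+,\qquad X_-=\sin v\,D_-
\]
commute. We have $|X_\pm\ln g|\le1$, $|X_\pm x|\le g$ and $|X_\pm y|\le1/g$, so
$x$ and $y$ stay bounded in finite time along either flow. Moreover, $y$
increases along $X_+$ and along $-X_-$. Hence the flows of $X_+$ and $-X_-$ exist
in $H$ for all positive times.

Starting at a point $P\in H$, these flows define a map of the quadrant
$\xi\ge0$, $\eta\le0$ into $H$, under which $\partial_\xi,\partial_\eta$ go to
$X_+,X_-$. On this quadrant \eqref{uv} holds, and so does \eqref{pot} with
$\lambda=1$. By Lemma~\ref{L}, $u(\cdot,\eta)$ is uniformly continuous on
$[\frac12,\infty)$. As $\sin u$ is integrable in $\xi$, it tends to zero. Thus
$u$ tends to $0$ or to $\pi$ as $\xi\to\infty$. This limit does not depend on
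$\eta$, because $|u_\eta|\le1$.

If the limit is $\pi$, then $(\ln g)_\xi\to-1$, so $g$ decays exponentially. Then
$x$ increases to a finite limit, which is independent of $\eta$ since
$|x_\eta|\le g$ and $|(\ln g)_\eta|\le1$. If the limit is $0$, then $1/g$ decays
exponentially, and in the same way $y$ increases to a finite limit independent of
$\eta$.

We have assigned to each $P\in H$ one of these two alternatives, together with a
finite limit. Both are constant along the trajectories of $X_+$ and of $X_-$. The
two fields are linearly independent and $H$ is connected, so both are constant on
$H$. Therefore $x$ or $y$ is bounded above on $H$, which is absurd.
\end{proof}

\begin{remark}
The von Lilienthal solutions exist on strips of any width, so the lifespan has no
universal bound. Positivity cannot be dropped, as $z=-1-y^2$ solves \eqref{CAE}
on $\R^2$.
\end{remark}

\section{Surfaces of constant astigmatism}

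The surfaces also need no integration. We identify Euclidean space with the
traceless Hermitian $2\times2$ matrices, with the scalar product
$\frac12\operatorname{tr}XY$, and write
\[
e(\alpha)=\begin{pmatrix}0&e^{i\alpha}\\ e^{-i\alpha}&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
For real $\lambda\ne0$, the matrix $\Phi=\Psi(\xi,\eta,i\lambda)$ belongs to
$SU(2)$. For the finite-gap seeds it is given by \eqref{PsiM}. Sym's formula
\cite{Sym} gives the pseudospherical surface
$\mathbf r=2i\lambda\,\Phi^{-1}\partial\Phi/\partial\lambda$. We combine it with
the construction of involutes from \cite{HM1}.

\begin{proposition}\label{P6}
Let $\psi,x,y,g$ be as in Proposition~\ref{P1}, let $u=2\arg\psi$, and let $s$ be
a real constant. Then
\[
\mathbf n=\Phi^{-1}e(u)\Phi,\qquad
\tilde{\mathbf r}=\mathbf r+(s-\ln g)\,\mathbf n
\]
satisfy $\dif\mathbf n\cdot\dif\mathbf n=z\dif x^2+\dif y^2/z$. At its regular
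points, $\tilde{\mathbf r}$ is a surface of constant astigmatism with unit normal
$\mathbf n$ and curvature coordinates $x,y$.
\end{proposition}

\begin{proof}
The vectors $\mathbf n$, $\mathbf e_1=\Phi^{-1}e(u+\frac\pi2)\Phi$ and
$\mathbf e_2=\Phi^{-1}\sigma_3\Phi$ are orthonormal. We use the relations
$[\sigma_3,e(\alpha)]=-2ie(\alpha+\frac\pi2)$ and
$[e(\alpha),e(\beta)]=2i\sin(\alpha-\beta)\,\sigma_3$. Together with \eqref{Lax}
at $i\lambda$ and with \eqref{BT}, they give
\begin{align*}
\mathbf n_\xi&=\lambda\sin u\,(\mathbf e_1+\mathbf e_2), &
\mathbf r_\xi&=\lambda\Phi^{-1}e(0)\Phi
=\lambda(\cos u\,\mathbf n-\sin u\,\mathbf e_1),\\
\mathbf n_\eta&=\lambda^{-1}\sin v\,(\mathbf e_1-\mathbf e_2), &
\mathbf r_\eta&=\lambda^{-1}\Phi^{-1}e(\omega)\Phi
=\lambda^{-1}(\cos v\,\mathbf n-\sin v\,\mathbf e_1).
\end{align*}
By \eqref{pot}, it follows that
\begin{align*}
\dif\mathbf n&=g^{-1}\mathbf e_1\dif x+g\,\mathbf e_2\dif y,\\
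\dif\tilde{\mathbf r}&=(s-\ln g-1)\,g^{-1}\mathbf e_1\dif x
+(s-\ln g)\,g\,\mathbf e_2\dif y .
\end{align*}
So $x,y$ are curvature coordinates, and the principal radii differ by one.
\end{proof}

The map $\mathbf n(\xi,\eta)$ is the slip line field of the pattern \cite{HM1}.
Its metric is $2\lambda^2\sin^2u\dif\xi^2+2\lambda^{-2}\sin^2v\dif\eta^2$. By
Proposition~\ref{P4}, it is regular on the whole $(\xi,\eta)$-plane only for the
von Lilienthal solutions, whose slip lines are the $45^\circ$ loxodromes of the
sphere.

\end{document}
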